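\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hd}{\dot{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the soliton resolution theorems of Duyckaerts and Roy for radial systems of quintic wave equations in three space dimensions, both for global solutions and for type II blow-up.

One application of Gronwall's lemma in the radial variable shows that a solution, once its radiation is removed, almost solves the stationary equation. What remains is an elementary compactness argument for functions of one variable. The proof uses no profile decomposition of waves and no rigidity theorem.

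The original statement also asserts that the stationary profiles can be chosen to depend continuously on time. We prove this when the set of profiles is locally path connected, and show by an example that it is false in general.
\end{abstract}

\title[Soliton resolution for radial wave systems]{A short proof of soliton resolution for radial energy-critical wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main results}

We consider radial, $\RR^m$-valued solutions of
\begin{equation}
\label{NLW}
\partial_{tt}u-\triangle u=f(u),\qquad \vec u(0)\in\HH=\Hd\times L^2_{rad}(\RR^3,\RR^m),
\end{equation}
where $\vec u=(u,\partial_tu)$ and $\Hd=\dot H^1_{rad}(\RR^3,\RR^m)$. Our standing assumption is
\begin{equation}
\tag{A0}\label{A0}
f\in\mathcal C^2(\RR^m,\RR^m),\qquad f(\lambda\xi)=\lambda^5f(\xi)\quad\text{for }\lambda>0.
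\end{equation}
Some results require the stronger assumption
\begin{equation}
\tag{A1}\label{A1}
f=\nabla F,\qquad F\in\mathcal C^3(\RR^m,\RR),\qquad F(\lambda\xi)=\lambda^6F(\xi)\quad\text{for }\lambda>0,
\end{equation}
under which the energy $E(\vec u)=\int_{\RR^3}\big(\frac12|\nabla_{t,x}u|^2-F(u)\big)dx$ is conserved.

We write $T\in(0,\infty]$ for the maximal time of existence of $u$, and $\vec S_L(t)$ for the free wave group. We set $\varphi_{(\lambda)}=\lambda^{-1/2}\varphi(\cdot/\lambda)$ and
$$\ZZZ=\{Q\in\Hd\setminus\{0\}:\ -\triangle Q=f(Q)\}.$$

\subsection{Scalar case}
For $m=1$ and $f(u)=u^5$, the set $\ZZZ$ consists of the functions $\pm W_{(\lambda)}$, where $W=(1+|x|^2/3)^{-1/2}$. Duyckaerts, Kenig and Merle \cite{DKM} proved that every radial global or type II solution is asymptotically a sum of such functions at separated scales, plus a radiation term. Shen \cite{Sh1,Sh2} made this description quantitative, and showed that at most one bubble occurs. Radial solutions in higher dimensions are treated in \cite{JL}. For recent results without symmetry, see \cite{CHS1,CHS2}.

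Duyckaerts and Roy \cite{DR} extended the theorem of \cite{DKM} to the system \eqref{NLW}. Our purpose is to prove their results by a more direct method.

\subsection{Resolution along a sequence of times}
Suppose that
\begin{equation}
\label{liminf}
\liminf_{t\to T}\|\vec u(t)\|_{\HH}<\infty .
\end{equation}
To state the two cases together, we associate to $(v_0,v_1)\in\HH$ the notation
$$
\begin{cases}
\ell(t)=t,\quad \vec v_*(t)=\vec S_L(t)(v_0,v_1)&\text{if }T=\infty,\\
\ell(t)=T-t,\quad \vec v_*(t)=(v_0,v_1)&\text{if }T<\infty.
\end{cases}
$$

\begin{prop}
\label{P:rad}
Assume \eqref{A0} and \eqref{liminf}. There exists $(v_0,v_1)\in\HH$ such that the energy norm of $\vec u(t)-\vec v_*(t)$ on $\{|x|>\ell(t)\}$ tends to $0$ as $t\to T$. If $T=\infty$, the same is true on $\{|x|>t-A\}$ for every $A\in\RR$.
\end{prop}

\begin{thm}
\label{T:seq}
Assume \eqref{A0}, and let $t_n\to T$ be such that $\vec u(t_n)$ is bounded in $\HH$. Let $(v_0,v_1)$ be given by Proposition \ref{P:rad}. After extraction of a subsequence, there exist $J\ge0$, $Q_1,\dots,Q_J\in\ZZZ$ and scales $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}\ll\ell(t_n)$ such that
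$$
\vec u(t_n)=\vec v_*(t_n)+\sum_{j=1}^J\big((Q_j)_{(\lambda_{j,n})},0\big)+o(1)\quad\text{in }\HH .
$$
If $T<\infty$, then $J\ge1$.
\end{thm}

These are Proposition 1.1 and Theorem 1.2 of \cite{DR}.

\subsection{Resolution at all times}
Under \eqref{A1}, write $E(Q)=E((Q,0))$. The further assumptions of \cite{DR} are:
\begin{gather}
\tag{A2}\label{A2}
E(\ZZZ)\text{ is finite;}\\
\tag{A3}\label{A3}
\text{no element of $E(\ZZZ)$ is a sum of two or more elements of $E(\ZZZ)$.}
\end{gather}
In \eqref{A3} the summands need not be distinct. We normalize the stationary solutions as in \cite{DR}:
$$K=\Big\{Q\in\ZZZ:\ \int_{|x|\le1}|\nabla Q|^2dx=\frac12\int_{\RR^3}|\nabla Q|^2dx\Big\}.$$

\begin{thm}
\label{T:cont}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Then $K$ is compact in $\Hd$. Let $u$ be a solution such that $T=\infty$ or \eqref{liminf} holds. Then \eqref{liminf} holds in both cases, and there exist $J\ge0$ (with $J\ge1$ if $T<\infty$), continuous functions $\lambda_j:[0,T)\to(0,\infty)$ and maps $Q_j:[0,T)\to K$ such that, as $t\to T$,
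\begin{equation}
\label{expansion}
\begin{gathered}
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll\ell(t),\\
\vec u(t)=\vec v_*(t)+\sum_{j=1}^J\big(Q_j(t)_{(\lambda_j(t))},0\big)+o(1)\quad\text{in }\HH.
\end{gathered}
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item The $Q_j$ can be chosen piecewise constant, with jumps tending to $0$.
\item \eqref{expansion} also holds with continuous maps $Q_j$, valued in a fixed compact subset of $\Hd$, whose distance to $K$ tends to $0$.
\item If $K$ is locally path connected, the $Q_j$ can be chosen continuous with values in $K$.
\end{enumerate}
The same conclusions hold if one assumes only \eqref{A0}, \eqref{liminf} and the compactness of $K$.
\end{thm}

Point (iii) applies when $K$ is finite. It also applies to $f(u)=|u|^4u$, for which $K$ is a sphere.

Theorem \ref{T:cont} is Theorem 1.7 of \cite{DR}, with one difference. That statement asks for continuous maps into $K$ without the hypothesis in (iii), and we do not prove this. The nearest-point selection used in \cite[Lemma 7.3]{DR} does not yield continuity, and the assertion is in fact false.

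\begin{prop}
\label{P:example}
For $m=3$, there exist a nonlinearity satisfying \eqref{A1}, \eqref{A2}, \eqref{A3} and a global solution $u$ such that \eqref{expansion} holds for no choice of continuous functions $\lambda_j$ and continuous maps $Q_j$ with values in a compact subset of $\ZZZ$.
\end{prop}

\subsection{Comments on the proofs}
The proofs in \cite{DKM,DR} have three main parts. One constructs the possibly singular stationary solutions with prescribed behavior at infinity. One shows that they are the only nonradiative solutions. One then transfers this rigidity to $\vec u(t_n)$ by a nonlinear version, outside wave cones, of the profile decomposition of \cite{BG}.

We replace these three parts by one inequality, Proposition \ref{P:key}. It rests on the following observation. Integrate the equation along the two characteristics joining a point to a distant line $r=R$. If the nonlinearity did not depend on time, its two contributions to $\partial_tu$ would cancel. So the oscillation of $u$ in time is bounded by the radiation and by an integral of that same oscillation at larger radii. Gronwall's lemma closes the estimate for data of any size. It follows that $u(t_n)$ minus its radiation is an approximate stationary solution, and the bubbles are extracted as in Struwe's global compactness theorem \cite{St}. Continuous scales are then obtained by interpolating between the decompositions at a discrete set of times. No estimate of the energies of the individual bubbles is needed.

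Several ideas are borrowed.
\begin{itemize}
\item Using the energy that escapes outside a wave cone, in both time directions, is the channel of energy method of \cite{DKM}. Proposition \ref{P:key} can be viewed as a nonlinear form of it.
\item The closest quantitative results known to us are those of Shen \cite{Sh1,Sh2}, who shows in the scalar case that an exterior solution with weak radiation is close to a sum of rescaled $W$ and a free wave.
\item Integration of the equation for $ru$ along characteristics is classical; see \cite{KM11} for its use in rigidity arguments.
\item Section \ref{S:bounded} is Levine's concavity argument \cite{Le}, as adapted in \cite{DKM,DR}.
\item The deduction of the compactness of $K$ from a bubble decomposition follows \cite{DR}. The distance to multi-bubbles is modeled on \cite{JL}.
\item Solutions whose profile drifts forever along stationary states were constructed for the nonradial scalar equation in \cite{CHS1,CHS2}. Proposition \ref{P:example} is in the same spirit.
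\end{itemize}

\subsection{Outline of the paper}
Section \ref{S:prelim} recalls the standard Cauchy theory, which is the only result on the nonlinear wave equation that we assume. Section \ref{S:stat} concerns approximate stationary solutions, and Section \ref{S:key} contains the main inequality. Proposition \ref{P:rad} and Theorem \ref{T:seq} are proved in Section \ref{S:seq}, and Theorem \ref{T:cont} in Sections \ref{S:bounded} and \ref{S:cont}. Section \ref{S:example} proves Proposition \ref{P:example} and is not used in the other proofs.

\section{Notations and preliminaries}
\label{S:prelim}

\subsection{Notations}
Radial functions are viewed as functions of $r=|x|$. From now on, $L^2$ norms in the variable $r$ are taken with respect to $dr$, and on $(0,\infty)$ unless another interval is indicated. We set
$$
\|\varphi\|_{r>R}^2=\int_R^\infty|\partial_r\varphi|^2r^2dr,\qquad
\|(\varphi,\psi)\|^2_{r>R}=\|\varphi\|^2_{r>R}+\int_R^\infty|\psi|^2r^2dr,
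$$
and omit the subscript when $R=0$. We also set $[\varphi]=\sup_{r>0}r^{1/2}|\varphi(r)|$.

For $\varphi\in\Hd$, integration by parts, the Cauchy--Schwarz inequality and Hardy's inequality give
\begin{gather}
\label{IPP}
\|\varphi\|_{r>R}^2=\|\partial_r(r\varphi)\|^2_{L^2(R,\infty)}+R|\varphi(R)|^2,\qquad\|\varphi\|=\|\partial_r(r\varphi)\|_{L^2},\\
\label{Strauss}
R^{1/2}|\varphi(R)|\le\min\big(\|\varphi\|_{r>R},\|\partial_r(r\varphi)\|_{L^2(0,R)}\big),\qquad\|\varphi\|_{L^2}\le2\|\varphi\|.
\end{gather}
We also use Hardy's inequalities in the form
\begin{equation}
\label{Hardy}
\Big\|\frac1r\int_0^rh\Big\|_{L^2}\le2\|h\|_{L^2},\qquad\Big\|\int_r^\infty h\Big\|_{L^2}\le2\|rh\|_{L^2}.
\end{equation}
Weak convergence in $\Hd$ implies pointwise convergence on $(0,\infty)$. If $\lambda\to0$ or $\lambda\to\infty$, then $\varphi_{(\lambda)}\rightharpoonup0$. Finally, \eqref{A0} implies
\begin{equation}
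\label{Lip}
\begin{aligned}
|f(\xi)-f(\zeta)|&\lesssim(|\xi|+|\zeta|)^4|\xi-\zeta|,\\
|f(\xi+\zeta)-f(\xi)-f(\zeta)|&\lesssim(|\xi|+|\zeta|)^3|\xi||\zeta|.
\end{aligned}
\end{equation}

\subsection{Cauchy theory}
The following standard facts are consequences of the Strichartz estimates and \eqref{Lip}, with the same proofs as for scalar equations (see e.g. \cite[Section 2]{KM08}).
\begin{itemize}
\item Data in $\HH$ generate a unique maximal solution, with $\vec u$ continuous in $\HH$ and $u\in L^5_{loc}L^{10}(\RR^3)$. The time of existence is bounded below on compact sets of data.
\item Small data generate global solutions, with $\sup_t\|\vec u(t)\|\lesssim\|\vec u(0)\|$ and $f(u)\in L^1(\RR,L^2(\RR^3))$.
\item Two solutions whose data agree for $r>B$ agree for $r>B+|t|$, as long as both exist.
\end{itemize}
For large $B$, the data $\big(u(0,\max(r,B)),\mathbf 1_{r>B}\,\partial_tu(0)\big)$ are small. We denote by $\tilde u$ the global solution that they generate. Then
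\begin{equation}
\label{tilde}
u=\tilde u\ \text{ for }r>B+t,\ 0\le t<T,\qquad\sup_t\|\vec{\tilde u}(t)\|\lesssim\|\vec u(0)\|_{r>B}.
\end{equation}
We will also use the energy inequality for $\partial_{tt}u-\triangle u=h$, valid in both time directions:
\begin{equation}
\label{energy}
\|\vec u(t)\|_{r>R+|t-s|}\le\|\vec u(s)\|_{r>R}+\Big|\int_s^t\|rh(\sigma)\|_{L^2(R+|\sigma-s|,\infty)}\,d\sigma\Big|.
\end{equation}

\subsection{Characteristics}
For a solution $u$ we let
$$p=(\partial_t+\partial_r)(ru),\qquad q=(\partial_t-\partial_r)(ru),\qquad N=rf(u).$$
We write $p_v,q_v,N_v$ for the same expressions formed with another function $v$. The equation reads
\begin{equation}
\label{char}
(\partial_t-\partial_r)p=N,\qquad(\partial_t+\partial_r)q=N .
\end{equation}
Since $N$ is continuous for $r>0$, d'Alembert's formula shows that $ru$ is locally the sum of a $\mathcal C^1$ function, an $H^1$ function of $t+r$ and an $H^1$ function of $t-r$. Thus $ru$ is locally absolutely continuous on every line $r=\mathrm{const}>0$. The functions $p,q$ have $L^2_{loc}$ traces on these lines, and \eqref{char} can be integrated along almost every characteristic.

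The radial free waves of finite energy are the functions
\begin{equation}
\label{free}
v(t,r)=-\frac1{2r}\int_{t-r}^{t+r}g,\qquad g\in L^2(\RR,\RR^m).
\end{equation}
They satisfy $p_v=-g(t+r)$ and $q_v=g(t-r)$. For every $g\in L^2(\RR)$,
\begin{equation}
\label{disp}
\lim_{t\to\infty}\ \sup_{r>0}\ r^{-1/2}\int_{t-2r}^{t+2r}|g|=0.
\end{equation}
Indeed, the supremum is at most $2\|g\|_{L^2}$, and it is $O(t^{-1/2})$ when $g$ has compact support. In particular $[v(t)]\to0$ as $t\to\infty$.

\section{Approximate stationary solutions}
\label{S:stat}

For $\varphi\in\Hd$ and $0<r<R\le\infty$, define
$$P_R[\varphi](r)=\int_r^R\rho f(\varphi(\rho))\,d\rho,\qquad P=P_\infty,\qquad\DD[\varphi]=\partial_r(r\varphi)-P[\varphi].$$
By \eqref{Strauss}, \eqref{Hardy} and \eqref{Lip},
\begin{align}
\label{P1}
\|P[\varphi]\|_{L^2}&\lesssim[\varphi]^4\|\varphi\|,\\
\label{P2}
\|P_R[\varphi]-P_R[\psi]\|_{L^2(0,R)}&\lesssim(\|\varphi\|+\|\psi\|)^4\sup_{r<R}r^{1/2}|\varphi-\psi|,\\
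\label{P3}
\|P[\varphi+\psi]-P[\varphi]-P[\psi]\|_{L^2}&\lesssim(\|\varphi\|+\|\psi\|)^3\big\|r^{1/2}|\varphi||\psi|\big\|_{L^2}.
\end{align}
The norm $\|\DD[\varphi]\|_{L^2}$ is invariant under scaling, and $\partial_r\DD[\varphi]=r(\triangle\varphi+f(\varphi))$ for $r>0$. Since $\mathcal C_c^\infty(\RR^3\setminus\{0\})$ is dense in $\dot H^1(\RR^3)$, we see that $\DD[\varphi]=0$ if and only if $\varphi\in\ZZZ\cup\{0\}$. By \eqref{IPP} and \eqref{P1}, there is $c>0$ such that
\begin{equation}
\label{small}
[\varphi]\le c\ \Longrightarrow\ \|\varphi\|\le2\|\DD[\varphi]\|_{L^2}.
\end{equation}
In particular $\|Q\|>c$ for all $Q\in\ZZZ$.

An element $Q$ of $\ZZZ$ is constant on no interval. Otherwise $f$ would vanish at this constant, and $Q$ would be constant on $(0,\infty)$ by uniqueness for ordinary differential equations. So $R\mapsto\|Q\|_{r>R}$ is strictly decreasing, and there is exactly one $\lambda$ such that $Q_{(\lambda)}\in K$.

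\begin{lem}
\label{L:bubbles}
Let $(\varphi_n)$ be bounded in $\Hd$, with $\DD[\varphi_n]\to0$ in $L^2$. After extraction, there exist $J\ge0$, $Q_1,\dots,Q_J\in K$ and $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}$ such that
$$\varphi_n=\sum_{j=1}^J(Q_j)_{(\lambda_{j,n})}+o(1)\ \text{ in }\Hd,\qquad\|\varphi_n\|^2\to\sum_{j=1}^J\|Q_j\|^2.$$
\end{lem}

\begin{proof}
We use induction on the integer part of $c^{-2}\limsup\|\varphi_n\|^2$. If $[\varphi_n]\le c$ along a subsequence, \eqref{small} gives the result with $J=0$. Otherwise we may rescale $\varphi_n$ so that $|\varphi_n(1)|>c$, and assume $\varphi_n\rightharpoonup Q$. Then $\|Q\|\ge|Q(1)|\ge c$.

Since $|\rho f(\varphi_n)|\lesssim\rho^{-3/2}$, the sequence $P[\varphi_n]$ converges to $P[Q]$ pointwise, and hence weakly in $L^2$. Thus $\DD[Q]=0$ and $Q\in\ZZZ$. Let $\psi_n=\varphi_n-Q$. Then $\|\psi_n\|^2=\|\varphi_n\|^2-\|Q\|^2+o(1)$. By \eqref{P3} and dominated convergence,
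$$\|\DD[\psi_n]\|_{L^2}\lesssim\|\DD[\varphi_n]\|_{L^2}+\big\|r^{1/2}|\psi_n||Q|\big\|_{L^2}\to0.$$

The induction hypothesis therefore applies to $(\psi_n)$. We may assume that each of the resulting scales has a limit in $[0,\infty]$. These limits are all $0$ or $\infty$, since otherwise the weak limit of $\psi_n$ would be an element of $\ZZZ$. It remains to add $Q$ to the list, to reorder the scales, and to normalize.
\end{proof}

\section{The exterior inequality}
\label{S:key}

\begin{prop}
\label{P:key}
For every $M>0$ there exist $\eps_M,C_M>0$ with the following property. Let $\tau\in\RR$ and $R>0$. Let $u$ coincide with a solution of \eqref{NLW} near each point of the triangle $\{|t-\tau|\le r\le R,\ r>0\}$, and let $u(\tau)\in\Hd$. For $0<\sigma<2R$, set
$$g_-(\sigma)=p(\tau-R+\sigma,R),\qquad g_+(\sigma)=q(\tau+R-\sigma,R),\qquad G=|g_-|+|g_+|.$$
Assume that $\|u(\tau)\|\le M$, that $\|G\|_{L^2(0,2R)}\le M$, and that
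$$\eps:=\sup_{0<r\le R}r^{-1/2}\int_0^{2r}G\le\eps_M.$$
Then
$$\big\|p(\tau)-g_--P_R[u(\tau)]\big\|_{L^2(0,R)}+\big\|q(\tau)-g_++P_R[u(\tau)]\big\|_{L^2(0,R)}\le C_M\eps.$$
\end{prop}

\begin{proof}
We take $\tau=0$ and write $P_R=P_R[u(0)]$. On $(0,R]$, define the continuous functions
\begin{gather*}
z(r)=r^{1/2}|u(0,r)|,\qquad y(r)=r^{1/2}\max_{|t|\le r}|u(t,r)-u(0,r)|,\\
H(r)=\int_r^R\rho^{-3/2}(z^4+y^4)\,y\,d\rho .
\end{gather*}

\smallskip\noindent\emph{Step 1. Integration along characteristics.}
For $|t|\le r$, the two characteristics from $(t,r)$ to the side $r=R$ lie in the triangle. By \eqref{char},
\begin{align*}
p(t,r)&=g_-(r+t)+\int_r^RN(t+r-\rho,\rho)\,d\rho,\\
q(t,r)&=g_+(r-t)-\int_r^RN(t-r+\rho,\rho)\,d\rho .
\end{align*}
By \eqref{Lip}, $|N(s,\rho)-N(0,\rho)|\lesssim\rho^{-3/2}(z^4+y^4)y$ for $|s|\le\rho$. Hence
\begin{equation}
\label{pq}
|p(t,r)-g_-(r+t)-P_R(r)|+|q(t,r)-g_+(r-t)+P_R(r)|\lesssim H(r).
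\end{equation}
In view of \eqref{pq} at $t=0$, it suffices to prove that $\|H\|_{L^2(0,R)}\lesssim_M\eps$.

The term $P_R$ cancels in $p+q=2r\partial_tu$. Integrating this sum over $|t|\le r$, we obtain
\begin{equation}
\label{y}
y(r)\le r^{-1/2}\int_0^{2r}G+Cr^{1/2}H(r).
\end{equation}

\smallskip\noindent\emph{Step 2. Uniform bound.}
Let $S(r)=\max_{[r,R]}y$. By \eqref{y},
$$S(r)\le\eps+C\int_r^Rz^4S\,\frac{d\rho}\rho+2CS(r)^5.$$
By \eqref{Strauss}, $\int_0^Rz^4\,d\rho/\rho\le4M^4$. On any interval $[r,R]$ where $2CS^4\le\frac12$, Gronwall's lemma gives $S\le2e^{8CM^4}\eps$. Since $S(R)\le\eps$, this bound holds on $(0,R]$ by continuity, provided $\eps_M$ is small.

\smallskip\noindent\emph{Step 3. Bound in $L^2$.}
Fix $r_0>0$ and take all norms in $L^2(r_0,R)$, so that they are finite. Using \eqref{Hardy}, Step 2 and \eqref{y} in turn,
\begin{align*}
\|H\|&\le2\big\|r^{-1/2}(z^4+y^4)y\big\|\lesssim_M\eps\,\|r^{-1/2}z^4\|+\eps^4\|r^{-1/2}y\|\\
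&\lesssim_M\eps+\eps^4\Big(\Big\|\frac1r\int_0^{2r}G\Big\|+\|H\|\Big)\lesssim_M\eps+\eps^4\|H\| .
\end{align*}
For small $\eps_M$ the last term can be absorbed. We conclude by letting $r_0\to0$.
\end{proof}

\section{Soliton resolution along a sequence of times}
\label{S:seq}

In this section $t_n\to T$ and $\|\vec u(t_n)\|\le M$. We construct a function $v$, independent of $(t_n)$, with $\vec v(t)-\vec v_*(t)\to0$ in $\HH$. We prove Proposition \ref{P:rad}, and we show that $a=u-v$ satisfies
\begin{equation}
\label{PS}
\|r\,\partial_ta(t_n)\|_{L^2}+\|\DD[a(t_n)]\|_{L^2}\longrightarrow0.
\end{equation}
Note that \eqref{PS} is equivalent to
\begin{equation}
\label{PS'}
p_a(t_n)-P[a(t_n)]\to0\quad\text{and}\quad q_a(t_n)+P[a(t_n)]\to0\quad\text{in }L^2.
\end{equation}

\subsection{Global solutions}
Assume $T=\infty$, and let $B$, $\tilde u$ be as in \eqref{tilde}.

\smallskip\noindent\emph{Step 1. For every $A>0$, $N\in L^1_tL^2_r(\{t>0,\ r>t-A\})$.}
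Let $e(t)=\|\vec u(t)\|_{r>t-A}$ for $t\ge t_n>A$. We have $N=N_{\tilde u}$ for $r>t+B$. In the strip $t-A<r<t+B$, \eqref{Strauss} gives $|N|\lesssim r^{-3/2}e(t)^5$. So by \eqref{energy},
$$e(t)\le M+\|N_{\tilde u}\|_{L^1L^2}+C\sqrt{A+B}\int_{t_n}^t(s-A)^{-3/2}e(s)^5ds.$$
If $n$ is large, a continuity argument shows that $e$ is bounded on $[t_n,\infty)$. The claim follows.

\smallskip\noindent\emph{Step 2. The radiation.}
By Step 1, \eqref{char} and Minkowski's inequality, the function $b\mapsto q(t,t-b)$ converges as $t\to\infty$ in $L^2(-\infty,A)$, for every $A$. Its limit $g$ belongs to $L^2(\RR)$, because $q(t_n)$ is bounded in $L^2$. Let $v$ be the free wave \eqref{free}, and let $(v_0,v_1)=\vec v(0)$.

Then $q_a(t)\to0$ in $L^2(t-A,\infty)$. The same holds for $p_v(t)$, and, by dominated convergence, for
$$p(t,r)=p(0,t+r)+\int_0^tN(s,t+r-s)\,ds.$$
In view of \eqref{IPP}, Proposition \ref{P:rad} follows once we check that $t^{1/2}a(t,t-A)\to0$. The values of $ra$ at $r=t-A$ and at $r=t+B$ differ by $o(1)$. By \eqref{tilde} and \eqref{disp}, we deduce
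$$\limsup_{t\to\infty}t^{1/2}|a(t,t-A)|\lesssim\|\vec u(0)\|_{r>B}.$$
Since $B$ can be taken arbitrarily large, the limit is $0$.

\smallskip\noindent\emph{Step 3. Proof of \eqref{PS}.}
Extend $u$ by $\tilde u$ to $\{t<0,\ r>B+|t|\}$. As in Step 2, the function $b\mapsto p(t,b-t)$ has a limit $\tilde g$ in $L^2(B,\infty)$ as $t\to-\infty$. We extend $\tilde g$ by $0$.

Let $\tau>B$. Then $u$ is defined on the cone $\Gamma=\{r\ge|t-\tau|\}$, and $N\in L^1L^2(\Gamma)$. Let $g_\pm$ be as in Proposition \ref{P:key}. Integrating \eqref{char} from $r=R$ to infinity, we get
$$\|g_+-g(\tau-\cdot)\|_{L^2(0,2R)}+\|g_--\tilde g(\tau+\cdot)\|_{L^2(0,2R)}\le2\|N\|_{L^1L^2(\Gamma\cap\{r>R\})},$$
which tends to $0$ as $R\to\infty$. By \eqref{disp},
$$\eps_n:=\sup_{r>0}r^{-1/2}\int_0^{2r}\big(|g(t_n-\sigma)|+|\tilde g(t_n+\sigma)|\big)d\sigma\longrightarrow0.$$
For large $n$ we may therefore apply Proposition \ref{P:key} with $\tau=t_n$ and $R$ large, the bound $M$ being replaced by $M+\|g\|_{L^2}+\|\tilde g\|_{L^2}+1$. Letting $R\to\infty$ gives
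$$\big\|p(t_n)-\tilde g(t_n+\cdot)-P[u(t_n)]\big\|_{L^2}+\big\|q(t_n)-g(t_n-\cdot)+P[u(t_n)]\big\|_{L^2}\lesssim\eps_n.$$
Now $g(t_n-\cdot)=q_v(t_n)$, while $\tilde g(t_n+\cdot)$ and $p_v(t_n)$ tend to $0$ in $L^2$. Also $P[u(t_n)]-P[a(t_n)]\to0$ in $L^2$, by \eqref{P2} and $[v(t_n)]\to0$. This proves \eqref{PS'}.

\subsection{Blow-up solutions}
Assume $T<\infty$.

\smallskip\noindent\emph{Step 1. The regular part.}
By \eqref{Strauss} and \eqref{Lip},
\begin{equation}
\label{away}
\|r(f(\varphi)-f(\psi))\|_{L^2(R,\infty)}\lesssim R^{-1}\big(\|\varphi\|_{r>R}+\|\psi\|_{r>R}\big)^4\|\varphi-\psi\|_{r>R}.
\end{equation}
Fix $R>0$. By \eqref{energy}, the function $e(t)=\|\vec u(t)\|_{r>R+t-t_n}$ satisfies
$$e(t)\le M+CR^{-1}\int_{t_n}^te^5.$$
Taking $n$ large, we find that $\|\vec u(t)\|_{r>2R}$ is bounded near $T$. Let $\chi$ be a smooth function, equal to $0$ for $r<2R$ and to $1$ for $r>3R$. Then $(\partial_{tt}-\triangle)(\chi u)$ is bounded in $L^2(\RR^3)$, so $\chi\vec u(t)$ converges in $\HH$ as $t\to T$.

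As $R$ is arbitrary, $\vec u(t)$ converges away from the origin to some $(v_0,v_1)$. This limit has norm at most $M$, and so belongs to $\HH$. Let $v$ be the solution of \eqref{NLW} with $\vec v(T)=(v_0,v_1)$. It is defined for $|t-T|\le\eta$, for some $\eta\in(0,T)$.

For $R>0$, the function $e(t)=\|\vec u(t)-\vec v(t)\|_{r>R+T-t}$ tends to $0$ at $T$. By \eqref{energy} and \eqref{away}, $e(t)\le C_R\int_t^Te$, so $e=0$. Thus
\begin{equation}
\label{support}
u=v\quad\text{for }r>T-t,\quad T-\eta\le t<T.
\end{equation}
This proves Proposition \ref{P:rad}.

\smallskip\noindent\emph{Step 2. Proof of \eqref{PS}.}
Extend $u$ by $v$ to $\{T\le t<T+\eta,\ r>t-T\}$. For $R<\eta/2$, let
$$\delta(R)=\|p_v(\cdot,R)\|_{L^2(T-R,T+R)}+\|q_v(\cdot,R)\|_{L^2(T-R,T+R)}.$$
Integrating \eqref{char} from $t=T$, we obtain
$$\delta(R)\le\|p_v(T)\|_{L^2(0,2R)}+\|q_v(T)\|_{L^2(0,2R)}+2\|N_v\|_{L^1((T-R,T+R),L^2)},$$
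so $\delta(R)\to0$ as $R\to0$.

Fix a small $R$ and consider the triangle of Proposition \ref{P:key} with $\tau=t_n$. On its side $r=R$ we have $u=v$, except for $t\in[t_n-R,T-R]$. These intervals shrink to a point, and the traces of $p,q$ are in $L^2$ near that point. Hence $\limsup_n\|G\|_{L^2}\le\delta(R)$. Since $\eps\le\sqrt2\|G\|_{L^2}$, the proposition yields
$$\limsup_n\Big(\|p(t_n)-P_R[u(t_n)]\|_{L^2(0,R)}+\|q(t_n)+P_R[u(t_n)]\|_{L^2(0,R)}\Big)\lesssim_M\delta(R).$$
By \eqref{P2} and \eqref{Strauss}, replacing $u$ by $a$ in the left-hand side changes the $\limsup$ by at most a constant times
$$\|p_v(T)\|_{L^2(0,R)}+\|q_v(T)\|_{L^2(0,R)}.$$
By \eqref{support}, for large $n$ the functions $p_a(t_n)$, $q_a(t_n)$ and $P[a(t_n)]$ are supported in $(0,R)$, where $P[a(t_n)]=P_R[a(t_n)]$. Letting $R\to0$, we obtain \eqref{PS'}.

\subsection{Proof of Theorem \ref{T:seq}}
\label{sub:endseq}
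By \eqref{PS}, Lemma \ref{L:bubbles} applies to $a(t_n)$ and gives the expansion. The bound $\lambda_{J,n}\ll\ell(t_n)$ follows from the implication
\begin{equation}
\label{scale}
s_n\to T\ \text{ and }\ a(s_n)_{(1/\mu_n)}\rightharpoonup Q\in\ZZZ\quad\Longrightarrow\quad\mu_n\ll\ell(s_n).
\end{equation}
To see this, suppose that $\ell(s_n)\le C\mu_n$ along a subsequence. Then Proposition \ref{P:rad} gives $\|Q\|_{r>C}=0$, which is impossible.

Finally, if $T<\infty$ and $J=0$, then $\vec u(t_n)$ converges in $\HH$, and the solution extends beyond $T$. This is a contradiction. \qed

\section{A bound along a sequence of times for potential nonlinearities}
\label{S:bounded}

\begin{lem}
\label{L:Levine}
If \eqref{A1} holds and $T=\infty$, then \eqref{liminf} holds.
\end{lem}

\begin{proof}
Suppose that $\|\vec u(t)\|\to\infty$. Let $y(t)=\int\phi(x/t)|u|^2dx$, where $\phi$ is smooth, $0\le\phi\le1$, $\phi=1$ for $|x|\le2$ and $\phi=0$ for $|x|\ge3$. By \eqref{tilde}, the $L^2(\RR^3)$ norms of $\nabla_{t,x}u$, $u/|x|$ and $|u|^3$ on $\{|x|\ge2t\}$ are bounded for large $t$. Using $\xi\cdot f(\xi)=6F(\xi)$ and the conservation of energy, we get
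\begin{align*}
y'&=2\int\phi(x/t)\,u\cdot\partial_tu\,dx+O(t),\\
y''&=2\int\big(|\partial_tu|^2-|\nabla u|^2+6F(u)\big)dx+O(1)\\
&=\int\big(8|\partial_tu|^2+4|\nabla u|^2\big)dx+O(1).
\end{align*}
Thus $y''\to\infty$ and $y'/t\to\infty$. For large $t$, the Cauchy--Schwarz inequality then gives
$$(y')^2\le5y\int|\partial_tu|^2dx\le\tfrac57\,y\,y''.$$
So $y^{-2/5}$ is positive, strictly decreasing and concave on a half-line, which is absurd.
\end{proof}

\section{Continuous-in-time resolution}
\label{S:cont}

\subsection{Compactness of $K$}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Multiplying the stationary equation by $Q$ gives $E(Q)=\frac{4\pi}3\|Q\|^2$ on $\ZZZ$.

Let $Q_n\in K$. After extraction, $E(Q_n)$ is constant, and Lemma \ref{L:bubbles} applies to $(Q_n)$. It expresses $E(Q_n)$ as a sum of $J$ elements of $E(\ZZZ)$, so $J=1$. Thus $Q_n=Z_{(\lambda_n)}+o(1)$ with $Z\in K$. Since $Q_n\in K$, we have
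$$\|Z\|^2_{r>1/\lambda_n}\to\tfrac12\|Z\|^2=\|Z\|_{r>1}^2.$$
Hence $\lambda_n\to1$ and $Q_n\to Z$. So $K$ is compact.

By Lemma \ref{L:Levine}, it remains to prove the last assertion of Theorem \ref{T:cont}. From now on we assume only \eqref{A0}, \eqref{liminf} and the compactness of $K$.

\subsection{Uniqueness of the decomposition}

\begin{lem}
\label{L:unique}
Let $Q_{j,n},Q'_{k,n}\in K$, $\lambda_{1,n}\ll\dots\ll\lambda_{J,n}$ and $\lambda'_{1,n}\ll\dots\ll\lambda'_{J',n}$. Assume that
$$\Big\|\sum_{j=1}^J(Q_{j,n})_{(\lambda_{j,n})}-\sum_{k=1}^{J'}(Q'_{k,n})_{(\lambda'_{k,n})}\Big\|\to0.$$
Then $J=J'$, and for all $j$ we have $\lambda'_{j,n}/\lambda_{j,n}\to1$ and $\|Q'_{j,n}-Q_{j,n}\|\to0$.
\end{lem}

\begin{proof}
It is enough to treat subsequences along which $Q_{j,n}\to Q_j$, $Q'_{k,n}\to Q'_k$, and all ratios of scales converge in $[0,\infty]$. Fix $j$, rescale by $1/\lambda_{j,n}$ and take weak limits. Since $Q_j\ne0$, there is an index $k$, necessarily unique, such that $\lambda'_{k,n}/\lambda_{j,n}\to\mu\in(0,\infty)$. Moreover $Q_j=(Q'_k)_{(\mu)}$. Both profiles lie in $K$, so $\mu=1$ and $Q_j=Q'_k$. By symmetry, $j\mapsto k$ is a bijection. It is increasing, so it is the identity.
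\end{proof}

\subsection{End of the proof of Theorem \ref{T:cont}}
Let $a=u-v$ be as in Section \ref{S:seq}. For $t$ close to $T$, define
$$d_J(t)=\inf_{Q_j\in K,\ \lambda_j>0}\bigg(\Big\|\vec a(t)-\sum_{j=1}^J\big((Q_j)_{(\lambda_j)},0\big)\Big\|+\sum_{j=1}^{J-1}\frac{\lambda_j}{\lambda_{j+1}}\bigg).$$
This is a $1$-Lipschitz function of $\vec a(t)$, and hence a continuous function of $t$. (If $K$ is empty, only $J=0$ occurs.) By \eqref{liminf} and Theorem \ref{T:seq}, there exist $J$ and $t_n\to T$ such that $d_J(t_n)\to0$, with $J\ge1$ if $T<\infty$.

\smallskip\noindent\emph{Step 1. $d_J(t)\to0$ as $t\to T$.}
Since $K$ is bounded, there is $L$ such that $\|\vec a(t)\|\le L$ whenever $d_J(t)\le1$. By Lemma \ref{L:unique}, there is $\kappa\in(0,1)$ such that
$$d_J(t)+d_{J'}(t)\ge2\kappa\quad\text{for all $t$ and all $J'\ne J$ with }J'c^2\le L^2.$$
Let $s_n\to T$ satisfy $d_J(s_n)\le\kappa$. By \eqref{PS} and Lemma \ref{L:bubbles}, every subsequence has a further subsequence along which $d_{J'}(s_n)\to0$, for some $J'$ with $J'c^2\le L^2$. The choice of $\kappa$ forces $J'=J$. Hence $d_J(s_n)\to0$.

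In particular, $d_J$ does not take the value $\kappa$ near $T$. Since $d_J$ is continuous and $d_J(t_n)\to0$, we have $d_J<\kappa$ near $T$. The preceding paragraph now gives $d_J(t)\to0$.

\smallskip\noindent\emph{Step 2. Interpolation.}
By uniform continuity on compact intervals, we can choose $\tau_k\uparrow T$ such that the oscillation of $\vec a$ on $[\tau_k,\tau_{k+1}]$ tends to $0$. Choose parameters $(Q_{j,k},\lambda_{j,k})$ which attain $d_J(\tau_k)$ up to $o(1)$. Lemma \ref{L:unique}, applied to the indices $k$ and $k+1$, gives
$$\lambda_{j,k+1}/\lambda_{j,k}\to1,\qquad\|Q_{j,k+1}-Q_{j,k}\|\to0.$$
Let $\lambda_j$ be affine on each $[\tau_k,\tau_{k+1}]$, with $\lambda_j(\tau_k)=\lambda_{j,k}$. Let $Q_j=Q_{j,k}$ on $[\tau_k,\tau_{k+1})$. Extend both by constants to $[0,\tau_0]$.

By compactness, $\|Q_{(\mu)}-Q\|\to0$ as $\mu\to1$, uniformly for $Q\in K$. This gives the expansion in \eqref{expansion} and the separation of the scales. The bound $\lambda_J(t)\ll\ell(t)$ follows from \eqref{scale} and the compactness of $K$. We have proved (i).

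The expansion still holds if $Q_j$ is replaced, on each $[\tau_k,\tau_{k+1}]$, by a path from $Q_{j,k}$ to $Q_{j,k+1}$ whose diameter tends to $0$ as $k\to\infty$. Straight segments give (ii), since the union of all segments with endpoints in $K$ is compact.

If $K$ is locally path connected, then for large $k$ such paths exist in $K$. Indeed, $K$ can be covered by path connected open sets of arbitrarily small diameter, and each such cover has a Lebesgue number. Discarding finitely many $\tau_k$, we obtain (iii). \qed

\section{An example without continuous profiles}
\label{S:example}

We prove Proposition \ref{P:example}. The set $K$ will contain a topologist's sine curve, and the solution will cross its gap infinitely often.

\smallskip\noindent\emph{Step 1. The nonlinearity.}
Use the coordinates $(\cos\alpha,\sin\alpha\cos\beta,\sin\alpha\sin\beta)$ on $\Sb^2$. Let $\vartheta$ be a smooth function on $[0,\pi]$ which equals $2$ on $[0,\frac15]$, $1$ on $I=[\frac25,\frac45]$ and $0$ on $[\frac65,\pi]$, with $\vartheta'<0$ elsewhere. Let $\chi\in\mathcal C_c^\infty((\frac15,\frac65))$ be nonnegative and equal to $1$ near $I$. Set
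$$b(\beta)=\tfrac35+\tfrac15\sin\Big(\frac1{\sin\beta}\Big),\qquad h=\vartheta(\alpha)-\eps\chi(\alpha)\,e^{-1/\sin^2\beta}\,(\alpha-b(\beta))^3,$$
where the last term is $0$ if $\sin\beta=0$. Then $h$ is smooth on $\Sb^2$.

For small $\eps>0$, we have $\partial_\alpha h\le0$ and $h\ge0$. The derivative $\partial_\alpha h$ vanishes exactly on three sets: the set $\{\alpha\ge\frac65\}$, where $h=0$; the cap $\Theta_0=\{\alpha\le\frac15\}$, where $h=2$; and
$$\Theta=\{\alpha\in I:\ \sin\beta=0\text{ or }\alpha=b(\beta)\},$$
where $h=1$. The full gradient of $h$ vanishes on these sets. The relatively open subsets $\Theta_\pm=\Theta\cap\{\pm\sin\beta>0\}$ are distinct path components of $\Theta$, because $b$ has no one-sided limit at $0$ or $\pi$.

Let $F(\xi)=\frac16|\xi|^6h(\xi/|\xi|)$, which satisfies \eqref{A1}. Write $\xi=(\xi^0,\xi^\perp)\in\RR\times\RR^2$, and similarly $f=(f^0,f^\perp)$. Then $f(\xi)=0$ for $\xi^0\le0$, and
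\begin{equation}
\label{signs}
\begin{gathered}
f^0=|\xi|^5\big(h\cos\alpha-\tfrac16\,\partial_\alpha h\,\sin\alpha\big)\ge0,\\
\xi^0\,\xi^\perp\cdot f^\perp-|\xi^\perp|^2f^0=\tfrac16|\xi|^7\,\partial_\alpha h\,\sin\alpha\le0.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2. The stationary solutions.}
Let $Q\in\ZZZ$. If $Q^0\equiv0$, then $f(Q)=0$ and $Q=0$, which is excluded. Hence $Q^0=(-\triangle)^{-1}f^0(Q)>0$. For $\psi\in\mathcal C_c^\infty(\RR^3\setminus\{0\},\RR^2)$, integration by parts gives Picone's identity
$$\int(Q^0)^2\Big|\nabla\frac\psi{Q^0}\Big|^2+\int\frac{f^0(Q)}{Q^0}|\psi|^2=\int|\nabla\psi|^2.$$
Let $\psi\to Q^\perp$ in $\dot H^1$. By Fatou's lemma, the equation for $Q^\perp$ and \eqref{signs},
$$\int(Q^0)^2\Big|\nabla\frac{Q^\perp}{Q^0}\Big|^2+\int\frac{f^0(Q)}{Q^0}|Q^\perp|^2\le\int Q^\perp\cdot f^\perp(Q)\le\int\frac{f^0(Q)}{Q^0}|Q^\perp|^2.$$
The middle term is finite, so $Q^\perp/Q^0$ is constant.

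Thus $Q=|Q|\,\nu$ for a fixed $\nu\in\Sb^2$. The equation implies that $\nu$ is a critical point of $h$ and that $-\triangle|Q|=h(\nu)|Q|^5$. By the classical uniqueness of $W$,
$$\ZZZ=\big\{\zeta W_{(\lambda)}:\ \lambda>0,\ \zeta\in\Theta\cup2^{-1/4}\Theta_0\big\}.$$
There are two energies, and their ratio is $\sqrt2$. So \eqref{A2} and \eqref{A3} hold.

\smallskip\noindent\emph{Step 3. A slow path.}
Let $X=L^{3/2}(\RR)\cap L^\infty(\RR)$, and let $\omega_\pm$ be the point of $\Theta_\pm$ with $\beta=\pm\pi/2$. The points $\nu_k^\pm$ with $\alpha=\frac35$ and $\beta=\pm\arcsin\frac1{k\pi}$ belong to $\Theta_\pm$, and are at distance $O(1/k)$ from each other.

We define a smooth path $\omega:\RR\to\Sb^2$, equal to $\omega_+$ for $t\le0$, which makes one round trip for each $k\ge k_0$. It follows $\Theta_+$ from $\omega_+$ to $\nu_k^+$, crosses to $\nu_k^-$ in unit time, follows $\Theta_-$ to $\omega_-$, and returns the same way.

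On the crossings, $|\omega'|+|f(\omega)-\omega|\lesssim1/k$. On $\Theta$ we have $f(\omega)=\omega$, and by moving slowly we can make the contribution to $\|\omega'\|_X$ smaller than $2^{-k}$. Since $\sum k^{-3/2}<\infty$, the quantity
$$\delta=\|\omega'\|_X+\|f(\omega)-\omega\|_X$$
is arbitrarily small for large $k_0$. Also $\omega'(t)\to0$ as $t\to\infty$.

\smallskip\noindent\emph{Step 4. The solution.}
We look for $u=\omega(t-r)W+w/r$, and solve the equation outward from $r=0$. The equation becomes $\partial_{tt}w-\partial_{rr}w=\Psi$, with
$$\Psi=r\big(f(\omega W+w/r)-f(\omega W)\big)+rW^5\big(f(\omega)-\omega\big)-2\,\omega'\,\partial_r(rW),$$
where $\omega$ and $\omega'$ are evaluated at $t-r$. Given a continuous function $\Phi$, set
$$w(t,r)=-\frac12\int_0^r\int_{|s-t|<r-\rho}\Phi(s,\rho)\,ds\,d\rho,\qquad\Lambda_\Phi(r)=\int_0^r\|\Phi(\cdot,\rho)\|_X\,d\rho .$$
Then $\partial_{tt}w-\partial_{rr}w=\Phi$, and we need a fixed point of the map $\Phi\mapsto\Psi=\Psi(\Phi)$.

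By the inequalities of Young and H\"older,
$$\|w(\cdot,r)\|_X\le r\Lambda_\Phi(r),\qquad|w(t,r)|\lesssim\min(r,r^{1/3})\Lambda_\Phi(r).$$
If $\Lambda_\Phi\le1$, it follows that $W+|w/r|\lesssim(1+r)^{-2/3}$. For two such functions $\Phi_1,\Phi_2$, \eqref{Lip} gives
\begin{align*}
\big\|(\Psi(\Phi_1)-\Psi(\Phi_2))(\cdot,r)\big\|_X&\le C(1+r)^{-5/3}\Lambda_{\Phi_1-\Phi_2}(r),\\
\|\Psi(0)(\cdot,r)\|_X&\le C\delta(1+r)^{-5/3}.
\end{align*}
Let $V(r)=\int_0^r(1+\rho)^{-5/3}d\rho\le\frac32$. For small $\delta$, the map $\Psi$ is a contraction of the ball of radius $2C\delta$ for the norm
$$\sup_{r\ge0}\ (1+r)^{5/3}e^{-2CV(r)}\|\Phi(\cdot,r)\|_X.$$
Let $\Phi$ be its fixed point. We have
$$(\partial_t\pm\partial_r)w=\mp\int_0^r\Phi(t\pm(r-\rho),\rho)\,d\rho.$$
Since $X\subset L^2$, Minkowski's inequality shows that $\vec u\in\mathcal C^0(\RR,\HH)$. Moreover $|u|\lesssim(1+r)^{-2/3}$, so $u\in L^\infty L^{10}$. Hence $u$ is a global solution of \eqref{NLW}.

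For fixed $r$, the function $w(\cdot,r)$ is Lipschitz and belongs to $L^{3/2}$, so it tends to $0$. Therefore
\begin{equation}
\label{drift}
u(t,r)-\omega(t)W(r)\to0\quad\text{as }t\to\infty,\quad\text{for every }r>0.
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.}
Suppose that \eqref{expansion} holds with continuous $\lambda_j$, and with continuous $Q_j$ valued in a compact subset of $\ZZZ$. By Step 2, $Q_j(t)=\zeta_j(t)W_{(\mu_j(t))}$, where $\zeta_j$ and $\mu_j$ are continuous and $\mu_j$ is bounded above and below. We absorb $\mu_j$ into $\lambda_j$. Free waves tend to $0$ pointwise by \eqref{disp}, so \eqref{drift} gives
$$\sum_{j=1}^J\zeta_j(t)W_{(\lambda_j(t))}(r)-\omega(t)W(r)\to0\quad\text{for every }r>0.$$
The scales are separated. So every sequence $t_n\to\infty$ has a subsequence along which, for one index $j$, we have $\lambda_j(t_n)\to1$ and $\zeta_j(t_n)-\omega(t_n)\to0$, while all other scales tend to $0$ or $\infty$.

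Consequently, for large $t$, exactly one $\lambda_j(t)$ lies in $[\frac12,2]$, and it lies in $(\frac23,\frac32)$. By continuity, the index $j$ does not depend on $t$. Thus $\zeta_j(t)-\omega(t)\to0$. For large $t$, $\zeta_j$ is then a continuous path in $\Theta$ which visits both $\Theta_+$ and $\Theta_-$. This contradicts Step 1. \qed

\end{document}
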